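\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\mathcal K}
\newcommand{\kl}{\mathcal L}
\newcommand{\hl}{\widehat{\mathcal L}}
\newcommand{\ko}{\mathcal O}
\newcommand{\ks}{\mathcal S}
\newcommand{\kt}{\mathcal T}
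\newcommand{\kv}{\mathcal V}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\sHom}{\mathcal H\!\mathit{om}}
\newcommand{\eulerian}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}
\newcommand{\stirling}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}

\title[Higher Kalman varieties and rational curves]{Higher Kalman varieties and\\ rational curves on flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14N10, 15A18; Secondary: 14C17, 14M15, 14N35, 05A05}
\keywords{Eigenvector, Kalman variety, Chow ring, Quot scheme, Gromov--Witten invariant, Toda lattice, Eulerian number}

\begin{document}

\begin{abstract}
We count the matrices in a general linear system that have independent eigenvectors on any number of given projective varieties in general position. The answer is an explicit positive combination of genus zero Gromov--Witten invariants of the complete flag variety. This determines the Chow class of the variety of matrices with $s$ marked eigenvectors, a problem left open by Salizzoni, Sodomaco, and Weigert. We also show that the variety of $n\times n$ matrices with $s$ independent eigenvectors on a single reduced hypersurface of degree $e$ has degree $\frac{1}{(n-s)!}\sum_{\sigma\in\mathfrak S_n}\binom{e\,\des(\sigma)}{s}$, whatever the singularities of the hypersurface. For nonlinear hypersurfaces, formulas were available only for $s\le 2$.
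\end{abstract}

\maketitle

\section{Introduction}

A general matrix $A\in\C^{n\times n}$ has $n$ {\em eigenpoints}, the classes in $\PP^{n-1}$ of the nonzero solutions $v$ of
\[
A\,v=\lambda\,v\,.
\]
Asking one of them to lie on a projective variety $X$ defines the {\em Kalman variety} $\kk(X)\subseteq\PP^{n^2-1}$. In this paper we constrain $s$ independent eigenpoints at once, for any $s\le n$, and we compute the degree of the resulting locus of matrices. The question has two natural forms. If the eigenpoints lie on $s$ varieties in general position, it asks for the Chow class of the variety $\widetilde W_s$ of matrices with $s$ marked eigenpoints. If they all lie on the same variety $X$, it asks for the degree of the $s$-fold locus $\kk_s(X)$ of $\kk(X)$.

For a linear space $X$, the degrees of all the varieties $\kk_s(X)$ were found by Ottaviani and Sturmfels \cite{OS}. The equations of $\kk(X)$ in that case are the subject of \cite{Sam,Huang}, and versions for tensors appear in \cite{OSh,SSV}. The dual problem of describing the eigenpoints of a linear space of matrices, one eigenpoint at a time, is treated in \cite{DSS}. The work closest to ours is that of Salizzoni, Sodomaco, and Weigert \cite{SSW}, who met both forms of the question for nonlinear $X$. They computed $[\widetilde W_s]$ for $s\le2$ and for $s=n=3$, found its linear term in the hyperplane class of $\PP^{n^2-1}$ for all $s$, and left the complete class open \cite[\S4]{SSW}. They also computed $\deg\kk_2(X)$ for a nonsingular hypersurface $X$. Prompted by Hamiltonians of quantum chemistry whose eigenpoints all lie on a Grassmannian, they proposed the study of the deeper strata \cite[Thm.~5.7, Ex.~5.8]{SSW}.

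The difficulty is that the equations $A\,v_i=\lambda_iv_i$ for $i=1,\ldots,s$ have many unwanted solutions. Those in which $v_1,\ldots,v_s$ span an eigenspace of dimension $r<s$ form a family whose dimension exceeds the expected one by $(r-1)(s-r-1)$. We avoid this excess intersection problem by turning matrices into curves. If $F$ is a general complete flag of row vectors, then
\[
z\longmapsto F\cdot(zI-A)
\]
is a rational curve of multidegree $\rho=(1,2,\ldots,n-1)$ on the flag variety. When $z$ is an eigenvalue, the hyperplane of the moving flag is the annihilator of the corresponding eigenvector. Conditions on eigenpoints thus become incidence conditions on a curve. Counting such curves gives the wrong answer, because of contributions at infinity. Our main observation is that adding curves of smaller multidegree, with weights supplied by the Toda lattice, makes all these contributions cancel.

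The tools come from several sources. Matrices are viewed as lattices as in Lusztig \cite{Lusztig}, and Quot schemes and curve counts were applied to control theory by Ravi, Rosenthal, and Wang \cite{RRW}. The link between flag varieties and the Toda lattice is due to Givental and Kim \cite{GK,Kim}; we use it in the form proved by Braverman \cite{Bra}, together with Givental's graph spaces \cite{Giv}. Our comparison of lattices with curves is in the spirit of Peterson's theorem on the affine Grassmannian \cite{LS}, although we do not use that theorem.

The paper proceeds as follows. In Section~\ref{sec: definitions}, we define the varieties under study and place the space of matrices inside a Quot scheme. In Section~\ref{sec: Laumon}, we prove Theorem~\ref{thm: transfer}, which computes the degree of any variety of matrices on spaces of rational curves.

In Section~\ref{sec: class}, we determine $[\widetilde W_s]$ for all $n$ and $s$. Theorem~\ref{thm: class} expresses each coefficient as an explicit positive combination of Gromov--Witten invariants of the flag variety, which standard recursions compute.

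In Section~\ref{sec: strata}, we turn to an arbitrary reduced hypersurface $X$ of degree $e$. Theorem~\ref{thm: strata} gives the closed formula
\begin{equation}\label{eq: intro}
\deg\kk_s(X)=\frac1{(n-s)!}\sum_{\sigma\in\mathfrak S_n}\binom{e\,\des(\sigma)}{s}\,,
\end{equation}
where $\des(\sigma)$ is the number of descents of $\sigma$, and its analogue for several hypersurfaces.

\section{Definitions and first properties}\label{sec: definitions}

\begin{notation}
We work over $\C$, we fix $n\ge2$, and Chow groups have rational coefficients. Varieties are reduced and may be reducible; the empty variety has degree zero. Points of $\PP^{n-1}$ are classes of column vectors. We write $V$ for the space of row vectors, with standard basis $\mathbf e_1,\ldots,\mathbf e_n$, and $\kv\coloneqq V\otimes\ko_{\PP^1}$. The affine coordinate on $\PP^1$ is $z$. For a tuple $k$ of integers, $|k|$ is the sum of its entries, and tuples are compared entrywise. Finally, $U\subseteq\C^n$ is the set of vectors with pairwise distinct entries.
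\end{notation}

\begin{definition}
For $1\le s\le n$, let $\widetilde W_s\subseteq\PP^{n^2-1}\times(\PP^{n-1})^s$ be the closure of the set of tuples $([A],x_1,\ldots,x_s)$ in which $x_1,\ldots,x_s$ are linearly independent eigenpoints of $A$. It is irreducible of dimension $n^2-1$ \cite[Lem.~4.6]{SSW}. If $h_0,\ldots,h_s$ are the hyperplane classes of the factors, we define the integers $N(k)$ by
\[
[\widetilde W_s]=\sum_{k\in\{0,\ldots,n-1\}^s}N(k)\,h_0^{|k|}\,h_1^{n-1-k_1}\cdots h_s^{n-1-k_s}\,.
\]
\end{definition}

\begin{proposition}\label{prop: count}
Let $X_1,\ldots,X_s\subseteq\PP^{n-1}$ be general translates of varieties of pure codimensions $k_1,\ldots,k_s$, and let $\Lambda\subseteq\PP^{n^2-1}$ be a general linear space of dimension $|k|$. There are exactly $N(k)\prod_i\deg X_i$ tuples $([A],x_1,\ldots,x_s)\in\Lambda\times X_1\times\cdots\times X_s$ in which the $x_i$ are linearly independent eigenpoints of $A$.
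\end{proposition}
\begin{proof}
By Kleiman's theorem \cite{Kle}, the product $\Lambda\times X_1\times\cdots\times X_s$ meets $\widetilde W_s$ transversally and avoids the proper closed subset where the $x_i$ are dependent.
\end{proof}

\begin{definition}\label{def: higher}
Let $X_1,\ldots,X_r\subseteq\PP^{n-1}$ be hypersurfaces, no two of which share a component. Let $s_1,\ldots,s_r\ge0$ have sum $s\le n$, and split $\{1,\ldots,s\}$ into blocks $J_1,\ldots,J_r$ of these sizes. The {\em higher Kalman variety} $\kk_{s_1,\ldots,s_r}(X_1,\ldots,X_r)$ is the closure of the set of $[A]\in\PP^{n^2-1}$ that have linearly independent eigenpoints $x_1,\ldots,x_s$ with $x_i\in X_j$ for $i\in J_j$.
\end{definition}

Thus $\kk_1(X)=\kk(X)$. Near a matrix with simple spectrum, eigenvalues and eigenpoints are analytic coordinates. Hence, on the open set of such matrices and for nonsingular $X$, the variety $\kk(X)$ is a normal crossing divisor and $\kk_2(X),\kk_3(X),\ldots$ are its iterated singular loci.

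We now enlarge the space of matrices. Let $Q$ be the Quot scheme of $\C[z]$-submodules $E\subseteq V[z]$ of codimension $n$. We also regard $E$ as a subsheaf of $\kv$ that equals $\kv$ near $\infty$. The variety $Q$ is smooth of dimension $n^2$, with tangent spaces $\Hom(E,\kv/E)$. The map sending $E$ to the characteristic polynomial of $z$ on $V[z]/E$ is proper. The assignment
\[
A\longmapsto E_A\coloneqq V[z]\cdot(zI-A)
\]
identifies $\C^{n\times n}$ with the open subset of $Q$ where $V\to V[z]/E$ is bijective.

For $\lambda\in U$ and $x\in(\PP^{n-1})^n$, set
\[
E(\lambda,x)\coloneqq\{\xi\in V[z]\mid \xi(\lambda_i)\,x_i=0\text{ for }i=1,\ldots,n\}\in Q\,.
\]
This point lies in $\C^{n\times n}$ exactly when the $x_i$ are independent, and then it is the matrix with eigenvalues $\lambda_i$ and eigenpoints $x_i$. Let $\Gamma^\circ$ be the graph of $(\lambda,x)\mapsto E(\lambda,x)$, and let
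\[
\Gamma\subseteq Q\times\C^n\times(\PP^{n-1})^n
\]
be its closure. It is irreducible of dimension $n^2$, and $\Gamma^\circ$ is its part over $U$. On $\Gamma$, the characteristic polynomial of $E$ is $\prod_i(z-\lambda_i)$. Therefore the projections $p\colon\Gamma\to Q$ and $\Gamma\to\C^n$ are proper. Two points of $\Gamma^\circ$ have the same image in $Q$ exactly when they differ by a permutation of the pairs $(\lambda_i,x_i)$.

The group $\G\coloneqq\C^*$ acts on $\PP^1$ by $z\mapsto tz$, hence on $Q$ and on $\Gamma$. It scales $A$ and $\lambda$ and fixes $x$. We use equivariant Chow groups \cite{EG1}, and $\hbar$ denotes the Euler class of the representation of weight one. Let $M$ be a $\G$-variety whose fixed locus $M^\G$ is complete. By the localization theorem \cite{EG2}, after inverting $\hbar$, a class $\gamma\in A^\G_*(M)$ is the pushforward of a unique element of $A_*(M^\G)[\hbar^{\pm1}]$. Taking the degree of its zero-cycle part and setting $\hbar=1$, we obtain a number $\vol(\gamma)\in\Q$. By construction, $\vol$ is preserved by proper equivariant pushforward. If $M$ is smooth and $\mathcal N$ is the normal bundle of $M^\G$, then
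\begin{equation}\label{eq: localization}
\vol(\gamma)=\int_{M^\G}\frac{\gamma|_{M^\G}}{\eu(\mathcal N)}\,\bigg|_{\hbar=1}\,,
\end{equation}
where $\eu$ is the equivariant Euler class. The same formula holds on smooth stacks of stable maps \cite{GP}. The volume of a cone in $\C^{n\times n}$ is its usual degree, so for $\gamma\in A_*^\G(Q)$ we put
\[
\deg\gamma\coloneqq\vol(\gamma|_{\C^{n\times n}})\,.
\]

\begin{lemma}\label{lem: translation}
\textup{(a)} For $k\in\{0,\ldots,n-1\}^s$, put $h^k\coloneqq h_1^{k_1}\cdots h_s^{k_s}$. Then
\[
\deg p_*(h^k\cap[\Gamma])=(n-s)!\,N(k)\,.
\]
\textup{(b)} In the setting of Definition~\ref{def: higher}, let $Y\coloneqq X_1^{s_1}\times\cdots\times X_r^{s_r}\times(\PP^{n-1})^{n-s}$, and let $\Gamma_Y$ be the closure in $\Gamma$ of $U\times Y\subseteq\Gamma^\circ$. Then $\kk\coloneqq\kk_{s_1,\ldots,s_r}(X_1,\ldots,X_r)$ is empty or of pure codimension $s$, and
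\[
\deg p_*[\Gamma_Y]=s_1!\cdots s_r!\,(n-s)!\,\deg\kk\,.
\]
\end{lemma}
\begin{proof}
(a) The projection $p^{-1}(\C^{n\times n})\to\C^{n\times n}\times(\PP^{n-1})^s$ is proper, and it has degree $(n-s)!$ onto the cone over $\widetilde W_s$. Since $s(n-1)<n^2$, the equivariant class of this cone is $[\widetilde W_s]$ with $h_0$ replaced by $\hbar$. So $p_*(h^k\cap[\Gamma])$ restricts to $(n-s)!\,N(k)\,\hbar^{|k|}[\C^{n\times n}]$.

(b) The matrices with given independent eigenpoints $x_1,\ldots,x_s$ form a linear space whose general member has simple spectrum. Hence $p(\Gamma_Y)\cap\C^{n\times n}$ is the cone over $\kk$. As $p$ has finite fibers on $\Gamma^\circ$, this cone is empty or of pure dimension $n^2-s$. A general point of any of its components has simple spectrum, exactly $s_j$ eigenpoints on $X_j$, and no eigenpoint on two of the hypersurfaces. It therefore has $s_1!\cdots s_r!\,(n-s)!$ preimages in $\Gamma_Y$.
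\end{proof}

\section{Laumon spaces and degrees of varieties of matrices}\label{sec: Laumon}

Let $\Fl$ be the variety of complete flags in $V$, with base point $F^0$ given by $F_i^0=\langle\mathbf e_1,\ldots,\mathbf e_i\rangle$. For $d\in\Z_{\ge0}^{n-1}$, the {\em based Laumon space} $\kl_d$ parametrizes chains of subsheaves
\[
E_1\subseteq\cdots\subseteq E_{n-1}\subseteq\kv
\]
in which $E_i$ has rank $i$ and degree $-d_i$, and is a subbundle near $\infty$ with fiber $F^0_i$ at $\infty$. It is smooth and irreducible of dimension $2|d|$; see \cite[\S2]{FFFR} and \cite[\S1]{CF}. Chains of subbundles form a dense open subset $M_d$, the space of maps $\PP^1\to\Fl$ of multidegree $d$ sending $\infty$ to $F^0$.

The inclusion $\bigwedge^iE_i\subseteq\bigwedge^i\kv$ is given by a unique polynomial of the form
\begin{equation}\label{eq: Pluecker}
f_i(z)=z^{d_i}\,\mathbf e_1\wedge\cdots\wedge\mathbf e_i+(\text{terms of lower degree in }z)\,.
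\end{equation}
Let $Z_d$ be the affine space of all tuples $f=(f_1,\ldots,f_{n-1})$ of this form. The map $\kl_d\to Z_d$ is proper, being a base change of the Pl\"ucker map of the projective flag Quot scheme, and it is injective on $M_d$. Since $\G$ acts on $Z_d$ with positive weights, $\kl_d^\G$ is complete. In the same way, all the spaces whose volumes we take below have complete fixed loci. We connect $\kl_d$ to $Q$ through
\[
\hl_d\coloneqq\{(E_\bullet,E)\in\kl_d\times Q\mid E_{n-1}\subseteq E\}\,,\qquad\pi_d\colon\hl_d\to Q\,.
\]

Let $\epsilon_1,\ldots,\epsilon_{n-1}$ be the standard basis of $\Z^{n-1}$, and let $q(d)\coloneqq\sum_{i=1}^{n-1}d_i^2-\sum_{i=1}^{n-2}d_id_{i+1}$. This form is positive definite. Set $c_0\coloneqq1$ and $c_d\coloneqq0$ unless $d\ge0$, and define positive rational numbers $c_d$ for all other $d$ by
\begin{equation}\label{eq: c}
q(d)\,c_d=c_{d-\epsilon_1}+\cdots+c_{d-\epsilon_{n-1}}\,.
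\end{equation}
Recall that $\rho=(1,2,\ldots,n-1)$. The aim of this section is the following formula.

\begin{theorem}\label{thm: transfer}
We have $\vol[\kl_d]=c_d$, and every $\gamma\in A_*^\G(Q)$ satisfies
\[
\deg\gamma=\sum_{0\le d\le\rho}c_{\rho-d}\,\vol(\pi_d^*\gamma)\,.
\]
\end{theorem}

In particular, the right-hand side does not see the complement of $\C^{n\times n}$ in $Q$. We begin with the geometry of $\hl_d$. At a point $(E_\bullet,E)$, write $E_n\coloneqq E$ and
\begin{equation}\label{eq: T}
\kt\coloneqq\ker\Big(\bigoplus_{i=1}^n\sHom(E_i,\kv/E_i)\longrightarrow\bigoplus_{i=1}^{n-1}\sHom(E_i,\kv/E_{i+1})\Big)\,,
\end{equation}
where the $i$th component of the arrow is the difference of the two natural maps. Right multiplication by a matrix induces compatible maps $E_i\to\kv/E_i$. This defines a homomorphism $\alpha\colon\C^{n\times n}\otimes\ko_{\PP^1}\to\kt$.

\begin{lemma}\label{lem: geometry}
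The scheme $\hl_d$ is smooth and irreducible of dimension $2|d|+n$. Its tangent space is $H^0(\kt(-\infty))$, and $H^1(\kt(-\infty))=0$. The arrow in \eqref{eq: T} and the projection $\kt\to\sHom(E,\kv/E)$ are surjective, and $\alpha$ is surjective near $\infty$.
\end{lemma}
\begin{proof}
Consider the based Laumon space of $V\oplus\C$ in multidegree $(d,n)$. The last sheaf of a chain projects to $\kv$ isomorphically at $\infty$, hence injectively. It is therefore the graph of a map $E\to\ko(-\infty)$ with $E\in Q$. Since $E$ is a sum of line bundles of nonpositive degrees adding up to $-n$, we have $h^0(E^\vee(-\infty))=n$ and $h^1(E^\vee(-\infty))=0$. So this Laumon space, of dimension $2|d|+2n$, is a vector bundle of rank $n$ over $\hl_d$. This proves the first claim.

Each $E_i$ is locally free, so $\sHom(E_i,\kv/E_i)\to\sHom(E_i,\kv/E_{i+1})$ is surjective. Choosing components in the order $i=n,\ldots,1$ shows that the arrow in \eqref{eq: T} and the projection are surjective. Near $\infty$, the sheaf $\kt$ is the pullback of the tangent bundle of $\Fl$, so $\alpha$ is surjective there. Thus $\alpha$ has torsion cokernel, which gives $H^1(\kt(-\infty))=0$. Finally, $H^0(\kt)$ is the tangent space of the flag Quot scheme, and fixing the flag at $\infty$ cuts out the sections that vanish there.
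\end{proof}

The same description applies to $\kl_d$, with $E_n\coloneqq\kv$. Let $\TT\coloneqq(\C^*)^n\times\G$, where the first factor acts on $\mathbf e_j$ by a character $t_j$ with Euler class $y_j$. The $\TT$-fixed points of $Q$ are the modules $E^\nu\coloneqq\bigoplus_jz^{\nu_j}\C[z]\,\mathbf e_j$ with $\nu\ge0$ and $|\nu|=n$. The zero matrix corresponds to $\nu=\mathbf 1\coloneqq(1,\ldots,1)$. The fixed points of $\hl_d$ over $E^\nu$ are the chains
\begin{equation}\label{eq: fixed}
E_i=\bigoplus_{j\le i}\ko(-d_{ij}\cdot0)\,\mathbf e_j\,,\qquad d_{ij}\ge d_{i+1,j}\,,\quad d_{nj}=\nu_j\,,\quad\sum_{j\le i}d_{ij}=d_i\ \ (i<n)\,.
\end{equation}
Those of $\kl_d$ have the same form, with $d_{nj}=0$. For $b\in\Z^{n-1}$, define
\[
w_b(y)\coloneqq\sum_{P\in\kl_b^{\TT}}\frac1{\eu(T_P\kl_b)}\in\Q(y,\hbar)\,,
\]
with $w_b\coloneqq0$ unless $b\ge0$. Write $\bar\nu\coloneqq(\nu_1,\nu_1+\nu_2,\ldots,\nu_1+\cdots+\nu_{n-1})$, so that $\bar{\mathbf 1}=\rho$.

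\begin{lemma}\label{lem: shift}
For each $\nu$ there is $R_\nu\in\Q(y,\hbar)$, with $R_{\mathbf 1}=1$, such that for all $d\ge 0$
\[
\sum_{P\in\hl_d^{\TT},\ \pi_d(P)=E^\nu}\frac{\eu(T_{E^\nu}Q)}{\eu(T_P\hl_d)}=R_\nu\cdot w_{d-\bar\nu}(y-\hbar\nu)\,.
\]
\end{lemma}
\begin{proof}
Subtracting $\nu_j$ from each $d_{ij}$ in \eqref{eq: fixed} gives a bijection $P\mapsto P'$ from the fixed points in the sum to $\kl_{d-\bar\nu}^{\TT}$. In equivariant K-theory, put $\ks_P\coloneqq\sum_{i<n}E_i^\vee\otimes(E_{i+1}-E_i)$, and define $\ks_{P'}$ in the same way. Lemma~\ref{lem: geometry} gives the equalities of characters
\[
T_P\hl_d-T_{E^\nu}Q=\chi(\ks_P(-\infty))\,,\qquad T_{P'}\kl_{d-\bar\nu}=\chi(\ks_{P'}(-\infty))\,.
\]
Let $u$ be the character by which $\G$ acts on the function $z$; its Euler class is $-\hbar$. For every virtual sum $\ks$ of equivariant line bundles on $\PP^1$, we have
\[
\chi(\ks(-\infty))=\frac{\ks|_0-\ks|_\infty}{1-u}\,,
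\]
as one checks on $\ko(m\cdot0)$. Both $\ks_P|_\infty$ and $\ks_{P'}|_\infty$ equal $\theta(t)\coloneqq\sum_{j<l}t_l/t_j$. Since $E_i|_0=\sum_{j\le i}t_ju^{d_{ij}}$, the character $\ks_P|_0$ arises from $\ks_{P'}|_0$ by the substitution $t_j\mapsto t_ju^{\nu_j}$. Hence
\[
T_P\hl_d-T_{E^\nu}Q=\big(T_{P'}\kl_{d-\bar\nu}\big)\big|_{t\mapsto tu^\nu}+\frac{\theta(tu^\nu)-\theta(t)}{1-u}\,.
\]
The last term is a virtual representation with nonzero weights. It depends only on $\nu$ and vanishes for $\nu=\mathbf 1$. Take $R_\nu$ to be the inverse of its Euler class, and sum over $P$.
\end{proof}

We use the following published result on the functions $w_b$.

\begin{theorem}[{\cite[\S1.5 and \S3]{Bra}, after \cite{GK,Kim}}]\label{thm: Toda}
We have $w_0=1$, and for all $b\in\Z^{n-1}$
\begin{equation}\label{eq: Toda}
\Big(\hbar^2q(b)+\hbar\sum_{i=1}^{n-1}b_i(y_{i+1}-y_i)\Big)\,w_b(y)=\sum_{i=1}^{n-1}w_{b-\epsilon_i}(y)\,.
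\end{equation}
\end{theorem}

This is the eigenvalue equation for the quadratic Toda Hamiltonian, read coefficient by coefficient. Braverman integrates over the space of based quasimaps. This gives the same function, because $\kl_b$ maps to that space properly and birationally. Our sign convention is visible for $b=\epsilon_i$, where $\kl_b$ is a plane with weights $\hbar$ and $\hbar+y_{i+1}-y_i$.

The next lemma is the familiar orthogonality of eigenfunctions with distinct eigenvalues.

\begin{lemma}\label{lem: orthogonality}
For $\nu\ge0$ with $|\nu|=n$, the sum $\sum_{0\le d\le\rho}w_{d-\bar\nu}(y-\hbar\nu)\,w_{\rho-d}(-y)$ equals $1$ if $\nu=\mathbf 1$, and $0$ otherwise.
\end{lemma}
\begin{proof}
For $d\in\Z^{n-1}$, put $a_d\coloneqq w_{d-\bar\nu}(y-\hbar\nu)$ and $a'_d\coloneqq w_{\rho-d}(-y)$. The product $a_da_d'$ vanishes unless $\bar\nu\le d\le\rho$. This settles the case $\nu=\mathbf 1$, and it allows us to sum over all of $\Z^{n-1}$. With the convention $d_0=0$ and $d_n=n$, define
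\[
\eta(d)\coloneqq\frac12\sum_{j=1}^n\big(y_j-(d_j-d_{j-1})\hbar\big)^2\,.
\]
Expanding the squares, we see that \eqref{eq: Toda} becomes
\[
(\eta(d)-\eta(\bar\nu))\,a_d=\sum_ia_{d-\epsilon_i}\,,\qquad(\eta(d)-\eta(\rho))\,a'_d=\sum_ia'_{d+\epsilon_i}\,.
\]
Multiply the first equation by $a'_d$ and the second by $a_d$, subtract, and sum over $d$. All sums are finite, and we get
\[
(\eta(\rho)-\eta(\bar\nu))\sum_da_da'_d=\sum_i\sum_d\big(a_{d-\epsilon_i}a'_d-a_da'_{d+\epsilon_i}\big)=0\,.
\]
The coefficient of $y_j\hbar$ in $\eta(\rho)-\eta(\bar\nu)$ is $\nu_j-1$, so this factor is nonzero for $\nu\ne\mathbf 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: transfer}]
We may assume that $\gamma$ is homogeneous. The map $A^{\TT}_*(Q)\to A_*^\G(Q)$ is surjective, because on the mixed spaces it is the pullback along a principal $(\C^*)^n$-bundle. Choose a homogeneous lift $\tilde\gamma$ of $\gamma$. Grouping the fixed points by their images in $Q$ and applying Lemmas~\ref{lem: shift} and~\ref{lem: orthogonality}, we find
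\begin{equation}\label{eq: equivariant transfer}
\sum_{0\le d\le\rho}w_{\rho-d}(-y)\sum_{P\in\hl_d^{\TT}}\frac{(\pi_d^*\tilde\gamma)|_P}{\eu(T_P\hl_d)}=\frac{\tilde\gamma|_{E^{\mathbf 1}}}{\eu(T_{E^{\mathbf 1}}Q)}\,.
\end{equation}

It remains to set $y=0$. Let $M$ be one of $\kl_b$, $\hl_d$, $\C^{n\times n}$, and let $\beta$ be a homogeneous $\TT$-equivariant class on $M$. Localization on the complete variety $M^\G$ shows that $\sum_{P\in M^{\TT}}\beta|_P/\eu(T_PM)$ is the $\TT$-equivariant integral of $\beta/\eu(\mathcal N)$ over $M^\G$. Its expansion in $\hbar^{-1}$ therefore lies in the ring $\Q[y]((\hbar^{-1}))$. By \eqref{eq: localization}, at $y=0$ it becomes a monomial in $\hbar$ whose coefficient is the volume of the underlying $\G$-equivariant class.

Under this specialization, \eqref{eq: Toda} turns into the recursion \eqref{eq: c} for the numbers $\vol[\kl_b]$, so $\vol[\kl_b]=c_b$. Then \eqref{eq: equivariant transfer} turns into the stated formula.
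\end{proof}

\section{The class of the incidence variety}\label{sec: class}

Let $H\in A^1(\Fl)$ be the pullback of the hyperplane class under the map $\Fl\to\PP^{n-1}$, $F\mapsto F_{n-1}^\perp$. Let $\Mbar_{0,n+1}(\Fl,d)$ be the smooth stack of genus zero stable maps of multidegree $d$ with markings $0,\ldots,n$ \cite{FP}. Write $\ev_i$ for the evaluation maps and $\psi$ for the cotangent class at the marking $0$. For $k\in\{0,\ldots,n-1\}^s$, consider the Gromov--Witten invariant
\[
I_d(k)\coloneqq\int_{\Mbar_{0,n+1}(\Fl,d)}\psi^{\,2|d|+n-2-|k|}\;\ev_0^*[\mathrm{pt}]\;\prod_{i=1}^s\ev_i^*H^{k_i}\,,
\]
which is zero by convention if the exponent of $\psi$ is negative. Here is our first main result.

\begin{theorem}\label{thm: class}
For all $n\ge2$ and $1\le s\le n$, the coefficients of $[\widetilde W_s]$ are
\begin{equation}\label{eq: class}
N(k)=\frac1{(n-s)!}\sum_{0\le d\le\rho}c_{\rho-d}\,I_d(k)\,,
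\end{equation}
where $\rho=(1,\ldots,n-1)$ and the weights $c_d$ are defined by \eqref{eq: c}.
\end{theorem}

The right-hand side can be evaluated by a finite procedure. The topological recursion relation removes $\psi$. Since $A^*(\Fl)$ is generated by divisors, the reconstruction theorem of \cite{KM} reduces the remaining invariants to the quantum Monk formula of \cite{FGP}.

To prove the theorem, we must pull back $[\Gamma]$ along $\pi_d$. We have no description of the boundary $\Gamma\setminus\Gamma^\circ$, and we do not need one, because $\Gamma$ has many symmetries that are invisible on $\C^{n\times n}$. For $m\ge0$ and a matrix $B$ with $B^2=0$, the matrices $g_t(z)\coloneqq I+tz^mB$ define an action of the additive group by
\begin{equation}\label{eq: action}
(E,\lambda,x)\longmapsto\big(E\,g_t,\ \lambda,\ (g_t(\lambda_i)^{-1}x_i)_i\big)\,.
\end{equation}
It preserves $\Gamma^\circ$, and hence also $\Gamma$ and $\Gamma\setminus\Gamma^\circ$.

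\begin{lemma}\label{lem: transverse}
Let $S\subseteq\Gamma$ be a smooth locally closed subvariety that is stable under all the actions \eqref{eq: action}. Then $p\colon S\to Q$ is transverse to $\pi_d\colon\hl_d\to Q$.
\end{lemma}
\begin{proof}
Fix points of $S$ and of $\hl_d$ over the same $E\in Q$. A polynomial matrix $a\in\C^{n\times n}[z]$ defines the tangent vector $\xi\mapsto\xi a\bmod E$ of $Q$, which is the last component of $\alpha(a)$. This vector lies in the image of the tangent space of $S$. Indeed, this holds for $a=z^mB$ by \eqref{eq: action}, the matrices $B$ span the traceless matrices, and $a=z^mI$ gives the zero vector.

Now take any $\varphi\in\Hom(E,\kv/E)$. By Lemma~\ref{lem: geometry}, it lifts to a section $\tau$ of $\kt$ over the affine line $\PP^1\setminus\{\infty\}$. On a punctured neighborhood of $\infty$, we can write $\tau=\alpha(a)$ for a matrix $a$ of rational functions. Split $a=a_++a_-$, where $a_+$ is polynomial and $a_-$ vanishes at $\infty$. The section $\tau-\alpha(a_+)$ is regular on the affine line and agrees with $\alpha(a_-)$ near $\infty$. So it belongs to $H^0(\kt(-\infty))$, the tangent space of $\hl_d$. Its image in $T_EQ$ differs from $\varphi$ by the vector defined by $a_+$, which comes from $S$.
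\end{proof}

Identify $\bigwedge^{n-1}V$ with the space of column vectors by $\xi\cdot(\xi_1\wedge\cdots\wedge\xi_{n-1})=\det(\xi_1,\ldots,\xi_{n-1},\xi)$. For a chain in $M_d$, the annihilator of the fiber of $E_{n-1}$ at $z$ is then the point $[f_{n-1}(z)]\in\PP^{n-1}$. Put
\[
\Gamma_d\coloneqq\Gamma\times_Q\hl_d\,.
\]
It is closed in $\kl_d\times\Gamma$, hence proper over $\kl_d\times\C^n$. As $\pi_d$ is a morphism of smooth varieties, it has a refined pullback $\pi_d^!$, which commutes with proper pushforward \cite[Thm.~6.2 and \S6.6]{Ful}.

\begin{proposition}\label{prop: pullback}
The map $\Gamma_d\to\kl_d\times\C^n$ is an isomorphism over $M_d\times U$, where it satisfies $x_i=[f_{n-1}(\lambda_i)]$. The class $\pi_d^![\Gamma]$ is the fundamental class of the closure of $M_d\times U$ in $\Gamma_d$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem: transverse}, the open subscheme $\Gamma_d^\circ\coloneqq\Gamma^\circ\times_Q\hl_d$ is smooth of pure dimension $2|d|+n$, and $\pi_d^![\Gamma]$ restricts to its fundamental class. For a chain in $M_d$, the condition $E_{n-1}\subseteq E(\lambda,x)$ means that $x_i=[f_{n-1}(\lambda_i)]$ for all $i$. Thus the map in the statement is bijective over $M_d\times U$, and it is an isomorphism there because both sides are smooth.

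The map $\Gamma_d^\circ\to\hl_d$ has finite fibers, and $\hl_d$ is irreducible of dimension $2|d|+n$. So every component of $\Gamma_d^\circ$ dominates $\hl_d$, and hence meets the preimage of $M_d$. This shows that $M_d\times U$ is dense in $\Gamma^\circ_d$.

By repeatedly passing to singular loci, we decompose $\Gamma\setminus\Gamma^\circ$ into finitely many smooth connected strata of dimension less than $n^2$, each stable under the actions \eqref{eq: action}. Lemma~\ref{lem: transverse}, applied to each stratum, gives $\dim(\Gamma_d\setminus\Gamma_d^\circ)<2|d|+n$. Since $\pi_d^![\Gamma]$ has dimension $2|d|+n$, it is determined by its restriction to $\Gamma_d^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: class}]
Let $\gamma\coloneqq p_*(h^k\cap[\Gamma])$. By Lemma~\ref{lem: translation}(a) and Theorem~\ref{thm: transfer}, it suffices to show that $\vol(\pi_d^*\gamma)=I_d(k)$. Let $C_d$ be the closure of the image of the injective map
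\begin{equation}\label{eq: evaluation}
M_d\times U\to Z_d\times\C^n\times(\PP^{n-1})^n\,,\qquad(E_\bullet,\lambda)\mapsto\big(f,\lambda,([f_{n-1}(\lambda_i)])_i\big)\,.
\end{equation}
This map extends to a proper map on $\Gamma_d$. By Proposition~\ref{prop: pullback},
\begin{equation}\label{eq: common model}
\vol(\pi_d^*\gamma)=\vol(h^k\cap\pi_d^![\Gamma])=\vol(h^k\cap[C_d])\,.
\end{equation}

We evaluate the last term on a second model of $C_d$. Let $G_d\subseteq\Mbar_{0,n}(\PP^1\times\Fl,(1,d))$ consist of the stable maps for which the preimage of $\infty\in\PP^1$ is a single unmarked point, sent to $F^0$. The ambient stack is smooth, and maps with smooth domain are dense in it \cite{FP}. Since $G_d$ is a fiber of a $\mathrm{GL}_n$-equivariant map from an open substack to $\Fl$, it is smooth and contains $M_d\times U$ as a dense open subset.

For each $i$, Givental's morphism (\cite[Main Lemma]{Giv}, \cite[Lem.~2.6]{LLY}) sends a point of the ambient stack to a $\bigwedge^iV$-valued binary form of degree $d_i$, up to scale. This form is the Pl\"ucker polynomial of the parametrized component, multiplied by base points that record the positions and degrees of the other components. A component over $\infty$ belongs to a tree that has nonzero degree or carries markings. Hence $G_d$ is precisely the locus where these forms have the shape \eqref{eq: Pluecker} and all markings lie over $\C$. Together with the evaluation maps, we obtain a proper equivariant extension $G_d\to C_d$ of \eqref{eq: evaluation}, and it is birational. So \eqref{eq: common model} equals
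\[
\vol\Big(\prod_{i=1}^s\ev_i^*H^{k_i}\cap[G_d]\Big)\,.
\]

At a $\G$-fixed point of $G_d$, the parametrized component maps constantly to $F^0$, and the rest of the curve, with all $n\ge2$ markings, is attached at $z=0$. Thus $G_d^\G=\ev_0^{-1}(F^0)\subseteq\Mbar_{0,n+1}(\Fl,d)$, which has codimension two in $G_d$. The two normal directions move the node and smooth it, so the normal bundle has Euler class $\hbar(\hbar-\psi)$. By \eqref{eq: localization}, the volume is
\[
\int_{\ev_0^{-1}(F^0)}\frac{\prod_{i=1}^s\ev_i^*H^{k_i}}{1-\psi}=I_d(k)\,.\qedhere
\]
\end{proof}

\begin{example}\label{ex: small}
For $k=0$, pushing \eqref{eq: common model} forward to $Z_d\times\C^n$ gives $I_d(0)=\vol[\kl_d]=c_d$. By the string and divisor equations, changing an entry of $k$ from $0$ to $1$ multiplies $I_d(k)$ by $d_{n-1}$. For $n\ge3$, topological recursion and the quantum product $H*H=H^2+\mathsf q_{n-1}$ give
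\[
I_d(2)=d_{n-1}^2\,c_d-c_{d-\epsilon_{n-1}}\,.
\]
We group the terms of $\sum_dc_{\rho-d}I_d(k)$ according to the value $d_{n-1}=0,\ldots,n-1$.

For $n=3$, the partial sums are $(1,4,1)$ for $k=(0)$ and $(0,1,1)$ for $k=(2)$. We obtain
\[
\begin{array}{c|ccccccc}
k&(0,0,0)&(1,0,0)&(1,1,0)&(1,1,1)&(2,0,0)&(2,1,0)&(2,1,1)\\\hline
N(k)&6&6&8&12&2&3&5
\end{array}
\]
in agreement with the class $[\widetilde W_3]$ in \cite[Ex.~4.12]{SSW}.

For $n=4$, the partial sums are $(1,11,11,1)$ and $(0,5,16,3)$. By Proposition~\ref{prop: count}, a general $\PP^4$ of $4\times4$ matrices contains $11+11\cdot2^4+3^4=268$ matrices with an eigenbasis on four general planes, one point on each. A general $\PP^5$ contains $5+16\cdot2^3+3\cdot3^3=214$ matrices with an eigenbasis on a general line and three general planes.\hfill$\diamondsuit$
\end{example}

\begin{remark}
The invariants in \eqref{eq: class} include classical counts of plane curves. Let $b\ge 2$ be even, and take $n=s=3b-2$, $k=(2,\ldots,2)$, and $d=(0,\ldots,0,b/2,b)$. The exponent of $\psi$ is zero, so $I_d(k)$ counts curves. Their images in $\PP^{n-1}$ are the rational curves of degree $b$ through $3b-1$ general points of the plane $\PP((F^0_{n-3})^\perp)$. On such a curve, the tautological quotient bundle of the plane has the generic splitting $\ko(b/2)^{\oplus2}$, so there is exactly one lift of multidegree $d$ through $F^0$. Hence $I_d(k)$ is Kontsevich's number of rational plane curves of degree $b$. For instance, the $620$ quartics occur in the formula for $10\times10$ matrices.
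\end{remark}

\section{Singular strata of Kalman varieties of hypersurfaces}\label{sec: strata}

When several eigenpoints lie on the same hypersurface, Proposition~\ref{prop: count} does not apply, because two of them may collide along it. Theorem~\ref{thm: transfer} still applies, and it leads to our second main result. We write $\eulerian{n}{\delta}$ for the {\em Eulerian number}, which counts the permutations $\sigma\in\mathfrak S_n$ with exactly $\delta$ descents, that is, indices $i$ with $\sigma(i)>\sigma(i+1)$.

\begin{theorem}\label{thm: strata}
Let $X_1,\ldots,X_r\subseteq\PP^{n-1}$ be reduced hypersurfaces of degrees $e_1,\ldots,e_r$, no two of which share a component, and let $s=s_1+\cdots+s_r\le n$. Then $\kk_{s_1,\ldots,s_r}(X_1,\ldots,X_r)$ is empty or of pure codimension $s$, and
\begin{equation}\label{eq: strata}
\deg\kk_{s_1,\ldots,s_r}(X_1,\ldots,X_r)=\frac1{(n-s)!}\sum_{\delta=0}^{n-1}\eulerian{n}{\delta}\prod_{j=1}^r\binom{e_j\,\delta}{s_j}\,.
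\end{equation}
\end{theorem}

No smoothness or transversality is assumed, and the case $r=1$ is \eqref{eq: intro}. The binomial coefficients have a simple origin: a curve of degree $\delta$ meets $X_j$ in $e_j\delta$ points, and we choose $s_j$ of them. The proof needs two lemmas. We keep the notation $J_j$ and $\Gamma_Y$ from Section~\ref{sec: definitions}, and $\phi_j$ denotes a reduced equation of $X_j$.

\begin{lemma}\label{lem: divisibility}
Let $(E,\lambda,x)\in\Gamma_Y$ and $\xi_1,\ldots,\xi_{n-1}\in E\subseteq V[z]$. For every $j$, the polynomial $\prod_{i\in J_j}(z-\lambda_i)$ divides $\phi_j(\xi_1\wedge\cdots\wedge\xi_{n-1})\in\C[z]$.
\end{lemma}
\begin{proof}
Suppose first that $\lambda\in U$. All the vectors $\xi_l(\lambda_i)$ annihilate $x_i$, so their wedge product is zero or represents $x_i$. Hence $\phi_j(\xi_1\wedge\cdots\wedge\xi_{n-1})$ vanishes at the distinct points $\lambda_i$ with $i\in J_j$.

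For the general case, choose $m\ge n-1$ that bounds the degrees of the $\xi_l$. By the Cayley--Hamilton theorem, $V[z]_{\le m}\to V[z]/E$ is surjective for every $E\in Q$. So the spaces $E\cap V[z]_{\le m}$ form a vector bundle on $Q$, and the tuples $(E,\lambda,x,\xi_1,\ldots,\xi_{n-1})$ with $\deg\xi_l\le m$ form a vector bundle over $\Gamma_Y$. Divisibility by a monic polynomial is a closed condition, and it holds on the dense subset where $\lambda\in U$.
\end{proof}

The second lemma is the hyperplane case. Its degree is also given, in a different form, by \cite[Thm.~4.6]{OS}.

\begin{lemma}\label{lem: hyperplane}
If $X$ is a hyperplane and $0\le s\le n-1$, then $\deg\kk_s(X)$ is the Stirling number of the second kind $\stirling{n}{n-s}$.
\end{lemma}
\begin{proof}
The case $s=0$ is trivial. Let $s\ge1$, let $\ell\in V$ be an equation of $X$, and put $m\coloneqq n-s$. By \cite[Thms.~4.4 and 4.5]{OS}, the vectors $\ell,\ell A,\ldots,\ell A^m$ are dependent exactly when $\ker\ell$ contains an $A$-invariant subspace of dimension $s$, and this locus has codimension $s$. It is irreducible, being the image of a vector bundle over a Grassmannian. Its general member has simple spectrum, so it is $\kk_s(X)$. Thus $\kk_s(X)$ is the support of the degeneracy scheme of a map
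\[
\ko\oplus\ko(-1)\oplus\cdots\oplus\ko(-m)\longrightarrow\ko^{\oplus n}
\]
on $\PP^{n^2-1}$, and it has the expected codimension.

This scheme is generically reduced. Indeed, at a general point the vectors $\ell,\ldots,\ell A^{m-1}$ are independent. Adding to $A$ a matrix $B$ with $\ell A^iB=0$ for $0\le i\le m-2$ leaves them unchanged, and it changes $\ell A^m$ by the arbitrary vector $\ell A^{m-1}B$. By the Thom--Porteous formula \cite[Thm.~14.4]{Ful}, the degree is the coefficient of $h_0^s$ in $\prod_{i=1}^m(1-ih_0)^{-1}$, which is $\stirling nm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: strata}]
The codimension was found in Lemma~\ref{lem: translation}(b). For each $d$ with $0\le d\le\rho$, fix one point of $M_d$ and consider the associated map $z\mapsto[f_{n-1}(z)]$ to $\PP^{n-1}$. We translate all the $X_j$ by the same general element of $\mathrm{GL}_n$, which does not change the degree that we want. By Kleiman's theorem, $X_1\cup\cdots\cup X_r$ then avoids $[0:\cdots:0:1]$, and each of these finitely many maps meets it transversally at smooth points. Scale the equations so that $\phi_j(0,\ldots,0,1)=1$.

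Fix $d$ and put $\delta\coloneqq d_{n-1}$. By \eqref{eq: Pluecker}, at every point of $\kl_d$ the polynomial
\[
P_j(z)\coloneqq\phi_j(f_{n-1}(z))
\]
is monic of degree $e_j\delta$. The product $P_1\cdots P_r$ has simple roots at the point that we fixed, hence at a general point of $\kl_d$. Let $D\subseteq\kl_d\times\C^n$ be the closed subscheme on which $\prod_{i\in J_j}(z-\lambda_i)$ divides $P_j$ for all $j$. It is empty if $s_j>e_j\delta$ for some $j$. Otherwise it is obtained by successively adjoining roots of monic polynomials, so it is finite and flat over $\kl_d\times\C^{n-s}$, of degree $\prod_js_j!\binom{e_j\delta}{s_j}$. In both cases,
\begin{equation}\label{eq: vol D}
\vol[D]=c_d\prod_{j=1}^rs_j!\binom{e_j\delta}{s_j}\,.
\end{equation}
By flatness, every component of $D$ has dimension $2|d|+n-s$ and dominates $\kl_d\times\C^{n-s}$. Since $P_1\cdots P_r$ generically has simple roots, $D\cap(M_d\times U)$ is dense in $D$.

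We claim that $\pi_d^![\Gamma_Y]$ pushes forward to $[D]$ under the proper map $\Gamma_Y\times_Q\hl_d\to\kl_d\times\C^n$. Apply Lemma~\ref{lem: divisibility} to a $\C[z]$-basis of $E_{n-1}\subseteq E$ over the affine line. The wedge product of such a basis is a nonzero constant multiple of $f_{n-1}$, so the image of the map lies in $D$. The pushforward is therefore a class of dimension $2|d|+n-s$ on $D$, and it is determined by its restriction to $D\cap(M_d\times U)$.

By Proposition~\ref{prop: pullback}, we may regard $M_d\times U$ as an open subset of $\Gamma_d$, on which $\pi_d^![\Gamma]$ is the fundamental class. In $\Gamma^\circ$, the variety $\Gamma_Y$ is the reduced complete intersection of the $s$ divisors $\phi_j(x_i)=0$, where $i\in J_j$. Their pullbacks to $M_d\times U$ have the equations $P_j(\lambda_i)=0$. These cut out $D$ as a scheme, because the $\lambda_i$ are distinct, and again in codimension $s$. Since refined pullbacks commute with intersections with divisors \cite[Thm.~6.4]{Ful}, the claim follows.

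Consequently $\vol(\pi_d^*p_*[\Gamma_Y])=\vol[D]$. Lemma~\ref{lem: translation}(b), Theorem~\ref{thm: transfer}, and \eqref{eq: vol D} now give \eqref{eq: strata}, with $\eulerian n\delta$ replaced by
\[
m_\delta\coloneqq\sum_{0\le d\le\rho,\ d_{n-1}=\delta}c_d\,c_{\rho-d}\,.
\]
These numbers depend only on $n$ and $\delta$. Applying the formula to a single hyperplane and using Lemma~\ref{lem: hyperplane}, we get
\[
\sum_{\delta=0}^{n-1}m_\delta\binom\delta s=(n-s)!\,\stirling n{n-s}\qquad\text{for }s=0,\ldots,n-1\,.
\]
This system is unitriangular, and the Eulerian numbers solve it \cite[Eq.~(6.39)]{GKP}. Hence $m_\delta=\eulerian n\delta$.
\end{proof}

\begin{example}
The number of descents has mean $\frac{n-1}2$ and variance $\frac{n+1}{12}$. So \eqref{eq: intro} gives $\deg\kk_1(X)=e\binom n2$ and
\[
\deg\kk_2(X)=\frac{e^2}2\left(\binom n2^2-\binom n3\right)-\frac{e\,(n-1)}2\binom n2\,.
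\]
These agree with \cite[Prop.~2.3]{SSW} and, for nonsingular $X$, with \cite[Thm.~5.7]{SSW}. At the other extreme, taking all $s_j=1$ and general hyperplanes shows that
\[
N(1,\ldots,1)=\frac1{(n-s)!}\sum_{\sigma\in\mathfrak S_n}\des(\sigma)^s\,.
\]
For a plane curve $X$ of degree $e$, the three strata $\kk_1(X),\kk_2(X),\kk_3(X)$ have degrees $3e$, $e(4e-3)$, and $2e(e-1)^2$.\hfill$\diamondsuit$
\end{example}

\begin{example}
Let $X\subseteq\PP^5$ be the Grassmannian of lines in $\PP^3$, the quadric arising from quantum chemistry in \cite[Ex.~5.8]{SSW}. The Eulerian numbers for $n=6$ are $1,57,302,302,57,1$, and we find
\[
\begin{array}{c|cccccc}
s&1&2&3&4&5&6\\\hline
\deg\kk_s(X)&30&335&1760&4516&5256&2108
\end{array}
\]
In particular, the closure of the set of endomorphisms of $\bigwedge^2\C^4$ with a basis of decomposable eigenvectors has codimension $6$ and degree $2108$. It contains the additive and multiplicative compound matrices considered there.\hfill$\diamondsuit$
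\end{example}

\begin{remark}
Theorem~\ref{thm: strata} does not treat several eigenpoints on one variety of higher codimension, and in that case the answer is not determined by $\deg X$. For example, let $X$ consist of three points of $\PP^2$, and define $\kk_3(X)$ as in Definition~\ref{def: higher}. It is a plane if the points are independent, and it is empty if they are collinear.
\end{remark}

\end{document}
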